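\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{assM}{Assumption M}
\newtheorem*{assU}{Assumption U}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Uniform VAR asymptotics without regimes]{Uniform Asymptotics for Cointegrated Vector Autoregressive Processes Without Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holberg and Ditlevsen approximate the sample covariances of a vector autoregression by functionals of an Ornstein--Uhlenbeck process, uniformly over stationary, nearly integrated and cointegrated models. We give a short proof that does not divide the parameter space into asymptotic regimes. The covariances are quadratic forms in the errors, and their discrete and continuous kernels are within $O(n^{-1/2})$ of each other in operator norm for every parameter value. The proof yields joint convergence and does not use stationarity of the errors. For complex roots and complex coordinates the original statement needs two corrections, which we make and show to be necessary.
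\end{abstract}

\maketitle

\section{Introduction}

The sample moments of an autoregression behave in one way when its roots are well inside the unit circle, and in another when they are within $O(1/n)$ of one. Inference that presupposes neither situation needs a single approximation that is accurate in both, and everywhere in between.

In one dimension, Mikusheva \cite{Mik} obtained such an approximation from an Ornstein--Uhlenbeck process whose drift depends on the root and the sample size. Holberg and Ditlevsen \cite[Theorem 3.1]{HD} extended it to vector autoregressions with martingale difference errors, where several roots may approach one at unrelated rates. Theirs is the only proof at this level of generality that we know of. It covers the parameter space by a stationary region, a non-stationary region and a number of mixed regions, which are subdivided according to the gaps between the roots. The first region requires a law of large numbers and a martingale central limit theorem. The second requires a strong invariance principle. The mixed regions require block estimates for the covariances and their normalizers.

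We start instead from the viewpoint of Nabeya and Tanaka \cite{NT88,NT90}, who treat statistics of this kind as quadratic forms and pass from matrices to integral operators; see also \cite{MD}. Two further ideas are borrowed. One is Lindeberg's replacement method \cite{Lin}, which was applied to polynomials with small influences in \cite{Rot,MOO}. The other is the fact that limits of Gaussian quadratic forms consist of a second chaos variable and an independent normal variable \cite{Sev,NPo}.

The obstacle to a unified proof is that the discrete and continuous kernels are not close in $L^2$ when a root stays away from one. Our observation is that they are always close in \emph{operator norm}, and that this suffices. Operator norm controls the second chaos part of the limit. The variance of the normal part is then fixed by the normalization. We therefore never have to decide which roots contribute to which part.

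The paper makes two contributions. First, it proves the approximation theorem from three inequalities, each valid on the whole parameter space. Apart from textbook facts, which are stated where needed, the proof is self-contained. It gives joint convergence of the two covariance matrices and a polynomial rate for their characteristic function.

Second, it corrects the statement, which is false as printed in \cite{HD} in two situations. For non-real roots near one, the drift must be $n\log\lambda$ and not $n\log|\lambda|$. For the cross covariance, a complex change of coordinates must respect conjugation, and this can always be arranged. Neither correction restricts the models covered, and neither changes anything when the change of coordinates is real.

Section \ref{sec:prelim} fixes notation and the model. Section \ref{sec:asym} states the theorem and derives it from the three inequalities, and Section \ref{sec:concl} concludes. Appendix \ref{app:proofs} proves the inequalities. Appendix \ref{app:ex} gives the two counterexamples.

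\section{Preliminaries}\label{sec:prelim}

\emph{Notation}: We write $A^\top$, $\bar A$ and $A^*$ for the transpose, conjugate and adjoint of $A$. The norm $\|\cdot\|$ is the Euclidean, Frobenius or Hilbert--Schmidt norm, and $\|\cdot\|_2$ is the operator norm. A \emph{kernel} is a function $h\in L^2([0,1]^2;\C^{d\times d})$. We identify it with the operator $x\mapsto\int_0^1h(\cdot,s)x(s)\,ds$ on $L^2([0,1];\C^d)$, on which constant matrices act by multiplication. Taking the real part of a kernel increases neither norm. We abbreviate $\iint h(t,s)h(t,s)^*\,ds\,dt$ by $\iint hh^*$, and similarly for $\iint hh^\top$.

Throughout, $n\ge2$. The relation $a\lesssim b$ means $a\le cb$, where $c$ depends only on $d$, the constants in Assumptions M and U, and the test matrices $P,Q$ introduced below. In particular $c$ does not depend on $n$ or $\theta$.

\subsection{Uniform convergence of random variables}

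For random elements $X,Y$ of a finite-dimensional space, let $d_{BL}(X,Y)$ be the supremum of $|\E u(X)-\E u(Y)|$ over $1$-Lipschitz functions $u$ with values in $[-1,1]$. This distance metrizes weak convergence.

\begin{definition}[Uniform convergence]
We write $X_{n,\theta}\to_wY_{n,\theta}$ \emph{uniformly over} $\Theta$ if $\sup_{\theta\in\Theta}d_{BL}(X_{n,\theta},Y_{n,\theta})\to0$ as $n\to\infty$.
\end{definition}

\subsection{Model}

A parameter $\theta=(\Gamma,\Sigma,c_\theta)\in\Theta$ consists of a real $d\times d$ matrix, a real covariance matrix and a positive number. Each $\theta$ comes with $\R^d$-valued processes $(X_t)$ and $(\epsilon_t)$, and $(\mathcal F_t)$ is the filtration of the latter. We leave $\theta$ out of the notation.

\begin{assM}
There is $\delta>0$ such that, for all $\theta\in\Theta$ and $t\ge1$:
\begin{enumerate}[label=M.\arabic*.,align=left]
\item $\E(\epsilon_t\mid\mathcal F_{t-1})=0$.
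\item $\E(\epsilon_t\epsilon_t^\top\mid\mathcal F_{t-1})=\Sigma$.
\item $\E\|\epsilon_t\|^{2+\delta}\le c_\theta$.
\item $X_t=\Gamma X_{t-1}+\epsilon_t$, with $X_0=0$.
\end{enumerate}
\end{assM}

This is Assumption M of \cite{HD} without the requirement that the errors be stationary. We may and do take $\delta\le1$.

\section{Asymptotic Properties}\label{sec:asym}

The objects of study are
\[
S_{XX}=\frac1n\sum_{t=1}^nX_{t-1}X_{t-1}^\top,\qquad S_{X\epsilon}=\frac1n\sum_{t=1}^nX_{t-1}\epsilon_t^\top .
\]
List the eigenvalues of $\Gamma$, with multiplicity, so that $|\lambda_1|\ge\dots\ge|\lambda_d|$.

\begin{assU}
There is $\alpha\in(0,1)$ for which the following hold.
\begin{enumerate}[label=U.\arabic*.,align=left]
\item $\sup_\theta c_\theta<\infty$.
\item $\sup_\theta(\|\Sigma\|+\|\Sigma^{-1}\|)<\infty$.
\item Every eigenvalue satisfies $|\lambda|\le1$ and $|\lambda|\,|1-\lambda|\le r_\alpha(1-|\lambda|)$, where $r_\alpha=(1-\alpha)(2-\alpha)/\alpha$.
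\item Let $d_1=d_1(\theta)$ be the number of eigenvalues of modulus greater than $1-\alpha$. There is $F=F_\theta\in\C^{d\times d}$ such that
\[
\Lambda:=F\Gamma F^{-1}=\diag(\lambda_1,\dots,\lambda_{d_1})\oplus\Gamma_0,\qquad
\sup_\theta\left(\|F\|+\|F^{-1}\|+\|\Gamma_0\|\right)<\infty .
\]
\end{enumerate}
\end{assU}

This is Assumption U of \cite{HD}, except that we do not ask $\Gamma_0$ to be bidiagonal. By U.3, a real eigenvalue of modulus greater than $1-\alpha$ is positive. Using the principal logarithm, let
\begin{equation}\label{eq:C}
C=\diag(C_1,\dots,C_d),\qquad C_j=n\log\lambda_j\quad(j\le d_1),\qquad C_j\in\big(-\infty,\,n\log(1-\alpha)\big]\quad(j>d_1).
\end{equation}
The entries with $j>d_1$ may be chosen freely in this interval.

Call $(F,C)$ \emph{balanced} if $\bar F=\Pi F$ and $\bar C=\Pi C\Pi^*$ for some unitary matrix $\Pi$. If $F$ is real, then so is $C$, and the pair is balanced with $\Pi=I$.

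\begin{theorem}[Uniform convergence of covariance matrices]\label{thm:main}
Suppose that Assumptions M and U hold. Let $W$ be a standard $d$-dimensional Brownian motion, and put
\[
J_t=\int_0^te^{(t-s)C}F\Sigma^{1/2}\,dW_s,\qquad H=F\,\E(S_{XX})F^*,\qquad G=\E\int_0^1J_tJ_t^*\,dt .
\]
Then, uniformly over $\Theta$,
\begin{equation}\label{eq:xx}
H^{-1/2}FS_{XX}F^*H^{-1/2}\to_wG^{-1/2}\int_0^1J_tJ_t^*\,dt\;G^{-1/2}.
\end{equation}
If $(F,C)$ is balanced for all $n$ and $\theta$, then also, jointly with \eqref{eq:xx} and uniformly over $\Theta$,
\begin{equation}\label{eq:xe}
\sqrt n\,H^{-1/2}FS_{X\epsilon}\to_wG^{-1/2}\int_0^1J_t\,dW_t^\top\,\Sigma^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}[Balanced coordinates always exist]
Group the first $d_1$ rows of $F$ by eigenvalue, and let the remaining rows form one more group. The groups span the left eigenspaces of $\Gamma$ for the eigenvalues of modulus greater than $1-\alpha$, and the left invariant subspace belonging to the others. Since $\Gamma$ is real, conjugation permutes these spaces. Replace each group by an orthonormal basis of its span. Use real bases for self-conjugate spaces and conjugate bases for conjugate pairs. This multiplies each group by a matrix with singular values in $[\|F\|_2^{-1},\|F^{-1}\|_2]$, so U.4 still holds. The new $F$ is balanced with every $C$ in \eqref{eq:C}, and $\Pi$ is a permutation matrix. Thus \eqref{eq:xe} is available for every $\Theta$ satisfying the assumptions.
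\end{remark}

\begin{remark}[Comparison with {\cite[Theorem 3.1]{HD}}]
We read $F$ as the matrix with $F\Gamma F^{-1}=\Lambda$, as in the discussion following that theorem. We also omit the outer factors $F,F^*$ printed in its definition of $G$, since $J$ already contains $F$. For $F=I$, the case proved there, these conventions have no effect.

The drift in \cite{HD} is $C_j=n\log|\lambda_j|$ for all $j$. At a zero eigenvalue this makes $G$ singular and the right-hand sides undefined, whereas \eqref{eq:C} permits a finite value. Otherwise it is an instance of \eqref{eq:C} whenever $\lambda_1,\dots,\lambda_{d_1}$ are real. In particular, for real $F$ we recover the original theorem exactly. Since Assumption U survives a decrease of $\alpha$, the original drift is also covered when the non-real eigenvalues stay in a disc of radius less than one. Appendix \ref{app:ex} shows that, in general, \eqref{eq:xx} fails with the original drift and \eqref{eq:xe} fails without balance.
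\end{remark}

To prove the theorem we put both sides in the same form. Let $\Delta_j=((j-1)/n,j/n]$, and define the kernels
\[
k_n(t,s)=F\Gamma^{j-1-l}\Sigma^{1/2}\,\mathbf 1\{l<j\}\quad(t\in\Delta_j,\ s\in\Delta_l),\qquad
k(t,s)=e^{(t-s)C}F\Sigma^{1/2}\,\mathbf 1\{s<t\}.
\]
Then $H/n=\iint k_nk_n^*$ and $G=\iint kk^*$, and both matrices are positive definite. Call a kernel $h$ \emph{normalized} if it vanishes for $s\ge t$ and $\iint hh^*=I$. The kernels
\[
f=(H/n)^{-1/2}k_n,\qquad g=G^{-1/2}k
\]
are normalized. For normalized $h$, set
\[
Y_t=\int_0^th(t,s)\,dW_s,\qquad A(h)=\int_0^1Y_tY_t^*\,dt,\qquad B(h)=\int_0^1Y_t\,dW_t^\top .
\]
Write the left-hand sides of \eqref{eq:xx} and \eqref{eq:xe} as $A_n$ and $B_n\Sigma^{1/2}$. The right-hand sides are $A(g)$ and $B(g)\Sigma^{1/2}$. The pair $(A(f),B(f))$ is what $(A_n,B_n)$ becomes when $\xi_j=\Sigma^{-1/2}\epsilon_j$ is replaced by the standard normal vector $\eta_j=\sqrt n\,(W_{j/n}-W_{(j-1)/n})$.

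We compare these pairs through their characteristic functions. Fix a Hermitian matrix $P$ and a matrix $Q\in\C^{d\times d}$, and let
\[
\ell(A,B)=\tr(PA)+\re\tr(Q^*B),\qquad \varphi_n=\E e^{i\ell(A_n,B_n)},\qquad \varphi(h)=\E e^{i\ell(A(h),B(h))}.
\]
The three lemmas below are proved in Appendix \ref{app:proofs}.

\subsection{Gaussian approximation}

Each error has influence $O(1/n)$ on the quadratic form $\ell(A_n,B_n)$. The errors can therefore be exchanged for Gaussian ones, one at a time.

\begin{lemma}\label{lem:gauss}
$|\varphi_n-\varphi(f)|\lesssim n^{-\delta^2/(4+4\delta)}$.
\end{lemma}

\subsection{Comparison in operator norm}

The next lemma does not involve the autoregression.

\begin{lemma}\label{lem:compare}
Let $f$ and $g$ be any two normalized kernels. If $Q=0$, or if $\iint ff^\top=\iint gg^\top$, then
\[
|\varphi(f)-\varphi(g)|\lesssim\|f-g\|_2 .
\]
\end{lemma}

For real kernels the second condition holds automatically.

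\subsection{Distance between the kernels}

What remains is a deterministic estimate.

\begin{lemma}\label{lem:kernel}
The kernels $f=(H/n)^{-1/2}k_n$ and $g=G^{-1/2}k$ satisfy $\|f-g\|_2\lesssim n^{-1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(F,C)$ is balanced. Then $\bar k_n=\Pi k_n$ and $\bar k=\Pi k$, so $\bar H=\Pi H\Pi^*$ and $\bar G=\Pi G\Pi^*$. Hence $\bar f=\Pi f$ and $\bar g=\Pi g$, which gives $\iint ff^\top=\Pi^*=\iint gg^\top$. The three lemmas now yield, for all $P$ and $Q$,
\begin{equation}\label{eq:rate}
\sup_{\theta\in\Theta}|\varphi_n-\varphi(g)|\lesssim n^{-\delta^2/(4+4\delta)} .
\end{equation}

Both $(A_n,B_n)$ and $(A(g),B(g))$ satisfy $A\ge0$, $\E\tr A=d$ and $\E\|B\|^2=d^2$. Their laws therefore form tight families. Any sequence of pairs $(n,\theta)$ with $n\to\infty$ thus has a subsequence along which both laws converge. By \eqref{eq:rate} the two limits coincide, so the $d_{BL}$-distance tends to zero along the subsequence. This proves $(A_n,B_n)\to_w(A(g),B(g))$ uniformly over $\Theta$. Multiplication of the second component by $\Sigma^{1/2}$ is Lipschitz uniformly in $\theta$, and the joint statement follows.

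Without balance, \eqref{eq:rate} still holds for $Q=0$, and the same argument gives \eqref{eq:xx}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The uniform Ornstein--Uhlenbeck approximation follows from a replacement argument, a perturbation bound for Gaussian quadratic forms and a kernel estimate. None of them refers to the speed at which a root approaches one. The restriction that U.3 places on the arguments of the roots enters only through Lemma \ref{lem:kernel}. The proof of Lemma \ref{lem:gauss} needs nothing from $\Gamma$ beyond uniformly bounded powers, so the Gaussian approximation also covers seasonal unit roots under that condition.

\appendix

\section{Proofs}\label{app:proofs}

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Burkholder's inequality} \cite[Theorem 2.10]{HH}, combined with Minkowski's. For $p\ge2$ and martingale differences $V_l$ in $\R^d$,
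\[
\Big(\E\big\|\textstyle\sum_lV_l\big\|^p\Big)^{2/p}\le c_{p,d}\sum_l\big(\E\|V_l\|^p\big)^{2/p}.
\]
\item \emph{Double Wiener integrals} \cite[Section 2.7]{NPe}. For a real self-adjoint kernel $K$, let $\mathcal I(K)=2\int_0^1dW_t^\top\int_0^tK(t,s)\,dW_s$. Then $\mathcal I(K)$ has the law of $\sum_j\mu_j(Z_j^2-1)$, where the $\mu_j$ are the eigenvalues of $K$ and the $Z_j$ are independent standard normal.
\item \emph{Weyl's inequality}, a consequence of the min-max principle. For compact self-adjoint $K$, let $\mu_1\ge\mu_2\ge\dots\ge0$ and $\mu_{-1}\le\mu_{-2}\le\dots\le0$ list the positive and negative eigenvalues, padded with zeros. Then $|\mu_j(K)-\mu_j(K')|\le\|K-K'\|_2$ for all $j$.
\item \emph{Schur's test}. $\|h\|_2^2\le\big(\sup_t\int\|h(t,s)\|\,ds\big)\big(\sup_s\int\|h(t,s)\|\,dt\big)$.
\item For positive semidefinite matrices, $\|M^{1/2}-G^{1/2}\|_2\le\|M-G\|_2^{1/2}$ \cite[Theorem X.1.1]{Bha}.
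\end{enumerate}

On the circle $|z|=1-\alpha/2$ the resolvent of $\Gamma_0$ is uniformly bounded, by Cramer's rule. Cauchy's formula therefore gives, for $m\ge0$,
\begin{equation}\label{eq:powers}
\|\Gamma_0^m\|\lesssim(1-\alpha/2)^m,\qquad\text{and hence}\qquad\|\Gamma^m\|\lesssim1 .
\end{equation}

\subsection{Gaussian approximation}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
\emph{Influences.} Let $a_m=n^{-1/2}H^{-1/2}F\Gamma^m\Sigma^{1/2}$. Let $\mathbf f$ be the $nd\times nd$ matrix with blocks $\mathbf f_{jl}=a_{j-1-l}\mathbf 1\{l<j\}$, and stack the $\xi_j$ and the $\eta_j$ into vectors $\xi$ and $\eta$. Since $(\mathbf f\xi)_j=n^{-1/2}H^{-1/2}FX_{j-1}$, we have
\[
\ell(A_n,B_n)=\xi^\top K\xi,\qquad \ell(A(f),B(f))=\eta^\top K\eta,\qquad K=\re\big(\mathbf f^*P\mathbf f+\tfrac12Q^*\mathbf f+\tfrac12\mathbf f^*Q\big),
\]
where $P$ and $Q$ act blockwise. The matrix $K$ is real and symmetric.

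The normalization gives $\|\mathbf f\|^2=\sum_{m=0}^{n-2}(n-1-m)\|a_m\|^2=d$. For $l<m$ we have $a_m=a_l\Sigma^{-1/2}\Gamma^{m-l}\Sigma^{1/2}$, so $\|a_m\|\lesssim\|a_l\|$ by \eqref{eq:powers}. Therefore
\[
\sum_{m=0}^{n-2}m\|a_m\|^2=\sum_{0\le l<m\le n-2}\|a_m\|^2\lesssim\sum_{l=0}^{n-2}(n-1-l)\|a_l\|^2=d .
\]
Adding the two sums gives $\sum_{m=0}^{n-2}\|a_m\|^2\lesssim1/n$. So every block row and block column of $\mathbf f$ has norm $\lesssim n^{-1/2}$. As $\|\mathbf f\|_2\le\sqrt d$ and $\mathbf f_{jj}=0$, it follows that
\begin{equation}\label{eq:infl}
\sum_l\|K_{jl}\|^2\lesssim\frac1n,\qquad\|K_{jj}\|\lesssim\frac1n\qquad(1\le j\le n).
\end{equation}

\emph{Replacement.} Only laws are involved, so we may take $\eta$ independent of $\xi$. Let
\[
p=2+\delta,\qquad q=\frac{p^2}{2p-2}=2+\frac{\delta^2}{2+2\delta}\in(2,3).
\]
Fix $j$, and let $x$ be either $\xi_j$ or $\eta_j$. At the vector $(\xi_1,\dots,\xi_{j-1},x,\eta_{j+1},\dots,\eta_n)$ the quadratic form equals $U+u+v$, where
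\[
u=L^\top x,\qquad v=x^\top K_{jj}x,\qquad L=2\sum_{l<j}K_{jl}\xi_l+2\sum_{l>j}K_{jl}\eta_l .
\]
Here $U$ and $L$ do not involve $x$ and are measurable with respect to $\mathcal G=\sigma(\xi_l,\,l<j;\ \eta_l,\,l>j)$. Given $\mathcal G$, both choices of $x$ have mean zero and covariance $I$. Hence $\E[e^{iU}(1+iu+iv-u^2/2)]$ is the same for both.

Put $b=\sqrt n\,(\|L\|+\|K_{jj}\|^{1/2})$ and $y=b\|x\|/\sqrt n$, so that $|u|\le y$ and $|v|\le y^2$. Taylor's formula for $y\le1$ and the triangle inequality for $y>1$ give
\[
\big|e^{i(u+v)}-(1+iu+iv-u^2/2)\big|\le5\min(y^2,y^3)\le5y^q .
\]
By (F1) and \eqref{eq:infl}, $\E b^p\lesssim1$. With $\tau=p/(2p-2)\in(0,1)$,
\[
(b\|x\|)^q=\big(b^p\|x\|^2\big)^\tau\big(\|x\|^p\big)^{1-\tau}\le b^p\|x\|^2+\|x\|^p .
\]
Since $b$ is $\mathcal G$-measurable, the right-hand side has expectation $d\,\E b^p+\E\|x\|^p\lesssim1$. Thus $\E y^q\lesssim n^{-q/2}$, and exchanging $\xi_j$ for $\eta_j$ changes the characteristic function by $\lesssim n^{-q/2}$. Summing over $j$ gives the bound $n^{1-q/2}=n^{-\delta^2/(4+4\delta)}$.
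\end{proof}

\subsection{Comparison in operator norm}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
For normalized $h$, define the operators
\[
R_h=\re(h^*Ph),\qquad T_h=\re(Q^*h),\qquad K_h=R_h+\tfrac12(T_h+T_h^*).
\]
It\^o's product formula gives $\tr(PA(h))=\tr P+\mathcal I(R_h)$. By the definition of $\mathcal I$, we also have $\re\tr(Q^*B(h))=\mathcal I(\frac12(T_h+T_h^*))$. So $\ell(A(h),B(h))=\tr P+\mathcal I(K_h)$. By (F2),
\begin{equation}\label{eq:cf}
\varphi(h)=\exp\Big(i\tr P-\|K_h\|^2+\sum_j\psi\big(\mu_j(K_h)\big)\Big),\qquad \psi(x)=x^2-ix-\tfrac12\log(1-2ix).
\end{equation}
The exponent has real part $-\frac14\sum_j\log(1+4\mu_j^2)\le0$, and $\exp$ is $1$-Lipschitz on the left half-plane. It therefore suffices to compare the exponents for $f$ and $g$.

Since $\|f\|^2=\|g\|^2=d$, we have $\|K_f\|+\|K_g\|\lesssim1$ and $\|K_f-K_g\|_2\lesssim\|f-g\|_2$. Moreover $\psi'(x)=-4ix^2/(1-2ix)$, so $|\psi'(x)|\le4x^2$ on $\R$. By (F3),
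\[
\sum_j\big|\psi(\mu_j(K_f))-\psi(\mu_j(K_g))\big|\le4\|K_f-K_g\|_2\big(\|K_f\|^2+\|K_g\|^2\big)\lesssim\|f-g\|_2 .
\]

It remains to compare $\|K_f\|^2$ and $\|K_g\|^2$. The kernels of $T_h$ and $T_h^*$ have disjoint supports, so
\[
\|K_h\|^2=\tfrac12\|T_h\|^2+\tr\big(R_h^2+2R_hT_h\big),\qquad
\|T_h\|^2=\tfrac12\|Q\|^2+\tfrac12\re\tr\Big(Q^*\Big(\iint hh^\top\Big)\bar Q\Big).
\]
By hypothesis, $\|T_f\|=\|T_g\|$. Now expand the real parts in $\tr(R_h^2+2R_hT_h)$. This gives a fixed linear combination of traces of products of three or four factors. Each factor is $h$, $\bar h$ or an adjoint of these, multiplied by a constant matrix. Change the factors from $f$ to $g$ one at a time, using cyclicity of the trace and
\[
|\tr(S_1S_2S_3)|\le\|S_1\|_2\,\|S_2\|\,\|S_3\|
\]
with the changed factor as $S_1$. Each change costs $\lesssim\|f-g\|_2$. Hence $\big|\|K_f\|^2-\|K_g\|^2\big|\lesssim\|f-g\|_2$, and \eqref{eq:cf} completes the proof.
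\end{proof}

\subsection{Distance between the kernels}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Write $M=H/n$. Multiplying out the bracket verifies the identity
\[
f-g=M^{-1/2}(k_n-k)+\Big[M^{-1/2}(G-M)+M^{1/2}-G^{1/2}\Big]G^{-1}k .
\]
We have $H\ge\frac12F\Sigma F^*$, so $\|M^{-1/2}\|_2\lesssim\sqrt n$. In view of (F5), the lemma follows from
\begin{equation}\label{eq:three}
\|k_n-k\|_2\lesssim\frac1n,\qquad\|M-G\|_2\lesssim\frac1n,\qquad\|G^{-1}k\|_2\lesssim1 .
\end{equation}

Let $t\in\Delta_j$ and $s\in\Delta_l$ with $m=j-1-l\ge0$. Then $m\le n(t-s)\le m+2$, so
\[
\|k_n(t,s)-k(t,s)\|\lesssim\beta_m:=\sup_{0\le u\le2}\big\|\Lambda^m-e^{(m+u)C/n}\big\| .
\]
We claim that $\sum_m\beta_m\lesssim1$. The lower block contributes $\lesssim(1-\alpha/2)^m$ to $\beta_m$, by \eqref{eq:C} and \eqref{eq:powers}. An eigenvalue $\lambda$ in the upper block contributes at most $2|\log\lambda|\,|\lambda|^m$, because $|1-e^z|\le|z|$ for $\re z\le0$. On the annulus $1-\alpha<|\lambda|\le1$ we have $|\log\lambda|\lesssim|1-\lambda|$, and U.3 gives $|1-\lambda|\lesssim1-|\lambda|$. So this contribution is $\lesssim(1-|\lambda|)|\lambda|^m$, whose sum over $m$ is at most one. This proves the claim.

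Both $k_n$ and $k$ are uniformly bounded, and the diagonal cells $\Delta_j\times\Delta_j$ have side $1/n$. Consequently,
\[
\sup_t\int_0^1\|k_n(t,s)-k(t,s)\|\,ds+\sup_s\int_0^1\|k_n(t,s)-k(t,s)\|\,dt\lesssim\frac1n .
\]
The first bound in \eqref{eq:three} follows from (F4). The second follows from $M-G=\iint(k_nk_n^*-kk^*)$ and the boundedness of the kernels.

For the third bound, let $\Psi=F\Sigma F^*$, whose smallest eigenvalue $\sigma$ is uniformly bounded away from zero. Let $D$ be the diagonal matrix with $D_{jj}=\int_0^1|e^{uC_j}|\,du$. From $G=\int_0^1(1-u)\,e^{uC}\Psi e^{uC^*}du$ we obtain
\[
|G_{jl}|\le|\Psi_{jl}|\,D_{jj},\qquad G\ge\frac\sigma2\int_0^{1/2}e^{uC}e^{uC^*}du=\frac\sigma4D .
\]
Thus $D^{-1}G$ has bounded entries and determinant at least $(\sigma/4)^d$. By Cramer's rule, $\|G^{-1}D\|\lesssim1$. Finally, $\int_0^1\|D^{-1}e^{uC}\|\,du\le d$, so (F4) gives $\|D^{-1}k\|_2\lesssim1$. The third bound follows from $G^{-1}k=(G^{-1}D)(D^{-1}k)$.
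\end{proof}

\section{Counterexamples}\label{app:ex}

In both examples $d=2$, $\alpha=1/2$ (so that $r_\alpha=3/2$), $\Sigma=I$, and the errors are i.i.d.\ Gaussian. Both satisfy the assumptions of \cite{HD}. They play no part in the proof of Theorem \ref{thm:main}.

\subsection{The drift must retain the argument of a root}

Let $\Theta=\{\theta_n:n\ge2\}$, where $\Gamma_n$ is $e^{-1/n}$ times the rotation by the angle $1/n$. The unitary matrix $F$ with rows $(1,\pm i)/\sqrt2$ diagonalizes $\Gamma_n$, with eigenvalues $\lambda=e^{(-1\pm i)/n}$. Assumption U.3 holds, since $|1-\lambda|\le\sqrt2/n$ and $|\lambda|/(1-|\lambda|)\le n$.

At sample size $n$ and parameter $\theta_n$, the drift is $\diag(-1+ib,-1-ib)$. Here $b=1$ in \eqref{eq:C}, while $b=0$ in \cite{HD}. For either value $J_t=(z_t,\bar z_t)^\top$, where $z$ is a centered complex Gaussian process with
\[
\E z_tz_s=0,\qquad \E z_t\bar z_s=e^{ib(t-s)}\kappa(t,s),\qquad\kappa(t,s)=\int_0^{\min(s,t)}e^{2u-t-s}\,du .
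\]
Thus $G=\gamma I$ with $\gamma$ independent of $b$. The upper right entry of $A(g)$ is $\gamma^{-1}\int_0^1z_t^2\,dt$, and Wick's formula gives
\[
\E\Big|\int_0^1z_t^2\,dt\Big|^2=2\iint\kappa(t,s)^2\cos\big(2b(t-s)\big)\,ds\,dt .
\]
This is strictly smaller for $b=1$ than for $b=0$. The two candidate laws therefore differ, and neither depends on $n$. Theorem \ref{thm:main} gives convergence along $\theta_n$ to the law with $b=1$. Hence \eqref{eq:xx} is false with the drift $n\log|\lambda_j|$.

\subsection{Balance cannot be dropped}

Let $\Theta$ consist of one point, with
\[
\Gamma=\begin{pmatrix}1/2&1\\0&1/4\end{pmatrix},\qquad F=\Gamma+iI,\qquad C=-n\diag(a,2a),\qquad a=\log2 .
\]
Then $F\Gamma F^{-1}=\Gamma$, and $C$ is the drift of \cite{HD}. We have $J_t=\Phi V_t$, where
\[
\Phi=\begin{pmatrix}\frac12+i&1&0\\0&0&\frac14+i\end{pmatrix},\qquad
V_t=\int_0^t\begin{pmatrix}e^{-na(t-s)}&0\\0&e^{-na(t-s)}\\0&e^{-2na(t-s)}\end{pmatrix}dW_s .
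\]
The map $\Phi$ is injective on $\R^3$, and
\[
n\,\E\int_0^1V_tV_t^\top dt\to\frac1a\begin{pmatrix}1/2&0&0\\0&1/2&1/3\\0&1/3&1/4\end{pmatrix},
\]
which is positive definite. In particular, $nG$ has a positive definite limit.

View the first column of each side of \eqref{eq:xe} as a vector in $\R^4$. On the right, its covariance matrix converges to a matrix of rank three. On the left, it lies in the real plane $H^{-1/2}F\R^2$, so its covariance matrix has rank at most two. The coordinates of both vectors are double Wiener integrals with bounded variances, so they have bounded fourth moments by (F2). Therefore \eqref{eq:xe} would force the difference of the two covariance matrices to tend to zero, which is impossible.

\end{document}
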